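\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\hK}{\widehat{\mathfrak{K}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Sharp decay for nonlocal MGT equations]{Sharp energy decay of multi-term nonlocal-in-time Moore--Gibson--Thompson equations}
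\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a Moore--Gibson--Thompson equation on a bounded domain whose leading term contains a memory kernel. Meliani and Said-Houari proved exponential decay for rapidly decaying kernels, under sign conditions on the coefficients and for vanishing initial velocity. They left open the optimal rates and the case of fractional kernels. We show that solutions decay at the rate of the kernel. If its tail $k$ is nonincreasing and subexponential, the solution is asymptotic to an explicit multiple of $k(t)\psi_0$. For the Abel kernel the energy thus behaves like $t^{2\alpha-2}$. Exponential decay holds if and only if $k$ decays exponentially, and we identify the optimal exponent. For completely monotone kernels we find the exact range of coefficients for which the energy decays. An example shows that the positivity conditions used for well-posedness do not suffice for these decay laws.
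\end{abstract}
\maketitle

\section{Introduction}

Sound propagation in thermally relaxing media with anomalous heat transport leads to the linear problem
\begin{equation}\label{main}
\begin{gathered}
\tau(\K*\psi_t)_{tt}+\psi_{tt}-\gamma\,\K*\Delta\psi_t-c^2\Delta\psi-\nu\Delta\psi_t=0\quad\text{in }\Omega\times(0,\infty),\\
\psi|_{\partial\Omega}=0,\qquad \big(\psi,\psi_t,(\K*\psi_t)_t\big)\big|_{t=0}=(\psi_0,\psi_1,\psi_2).
\end{gathered}
\end{equation}
Here $\Omega\subset\R^d$ is a bounded domain, $\tau,c,\gamma>0$, $\nu\ge0$, and $*$ is the convolution over $[0,t]$. The main example is the Abel kernel $\K=t^{\alpha-1}/\Gamma(\alpha)$, $0<\alpha<1$. We set
\[
\delta=\gamma-\tau c^2,\qquad w=\K*\psi_t,\qquad z=\tau w+\psi .
\]
We are interested in the energy introduced in \cite{MS}, and in the associated norm:
\[
E=\tfrac12\big(\|z_t\|^2+c^2\|\nabla z\|^2+\tau\delta\|\nabla w\|^2\big),\qquad
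\cE=\|z_t\|^2+\|\nabla w\|^2+\|\nabla\psi\|^2 .
\]
One always has $|E|\lesssim\cE$, and the two are equivalent when $\delta>0$.

\subsection*{Related results for the local and nonlocal MGT equation}
For the Dirac mass $\K=\delta_0$, problem \eqref{main} is the Moore--Gibson--Thompson (MGT) equation. It is exponentially stable exactly when $\gamma+\nu>\tau c^2$ \cite{KLM,MMT}, with a rate given by the spectrum \cite{PSM}. For memory in the lower-order terms we refer to \cite{LW} and to the survey \cite{Ka}. Equations with a nonlocal leading term were derived in \cite{KN} and analyzed for general kernels in \cite{Me}.

To our knowledge, the best result on the long-time behavior of \eqref{main} is that of Meliani and Said-Houari \cite[Theorem 2.2]{MS}. They prove $E(t)\lesssim e^{-\lambda t}E(0)$ for some $\lambda>0$ if
\begin{equation}\label{old}
\nu>0,\qquad \gamma>\tau c^2,\qquad \psi_1=0,
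\end{equation}
and if $\K$ satisfies two exponentially weighted positivity conditions. For integrable convex kernels they obtain convergence to zero without a rate \cite[Proposition 6.1]{MS}. The Abel kernel is covered by neither result.

For finite-dimensional Volterra equations, it is known that solutions inherit the decay of the kernel \cite{AR02,AR04}; see also \cite{CNW}. Estimates that are uniform over the spectrum of an operator go back to \cite{CH}. The closest recent work is that of Bomisso \cite{Bo}, on second-order systems in which a completely monotone, regularly varying kernel acts through a bounded operator. It gives sharp bounds for an energy that includes the memory variables. In \eqref{main} the memory acts on $\Delta\psi_t$ and on the highest time derivative, so those results do not apply.

\subsection*{Main contributions}
We allow kernels with a nonincreasing tail $k$, which need not be integrable, and arbitrary initial velocity.
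\begin{itemize}
\item If $k$ is subexponential, then $\psi(t)\sim\gamma c^{-2}k(t)\psi_0$ and $E(t)/k(t)^2$ has an explicit limit. Exponential decay of the energy is equivalent to exponential decay of $k$ (Theorem~\ref{thm:decay}).
\item In the exponential case, the optimal exponent is given by the characteristic roots and the decay rate of $k$ (Theorem~\ref{thm:rate}).
\item For completely monotone kernels, decay holds if and only if the first Dirichlet eigenvalue exceeds an explicit threshold (Theorem~\ref{thm:range}). None of the three conditions in \eqref{old} is necessary.
\end{itemize}
The proof splits $\K$ into an exponentially decaying part and a small remainder, as in classical proofs of Wiener's lemma. We integrate by parts in the remainder, a device also used in \cite{Bo}. The main step is an estimate for the first part whose constant depends neither on the eigenvalue nor on the splitting. It combines Plancherel's theorem, in the spirit of \cite{Pr}, with the energy identity of \cite{MS}.

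\subsection*{Organization of the paper}
Section~\ref{sec:results} states the results, and Section~\ref{sec:examples} gives examples and a counterexample. Section~\ref{sec:weighted} contains the main estimate. The three theorems are proved in Sections~\ref{sec:decay}--\ref{sec:range}. Two appendices treat the solvability of the modal problem and subexponential functions.

\subsection*{Notation}
\begin{itemize}
\item $\|\cdot\|$ is the norm of $L^2(\Omega)$. The Dirichlet eigenvalues of $-\Delta$ are $0<\mu_1\le\mu_2\le\dots$, with orthonormal eigenfunctions $e_j$.
\item Constants hidden in $\lesssim$ do not depend on time, the data, the eigenvalue or the Laplace variable $s$.
\item $\widehat f$ is the Laplace transform, understood for kernels in the sense of distributions. We write $\Cp=\{\Re s\ge0\}$ and $\Pi_\eps=\{\Re s\ge-\eps\}$.
\item $\iota=1$ if $\nu>0$, and $\iota=0$ if $\nu=0$.
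\item A function $\theta:[0,\infty)\to(0,1]$ is \emph{subexponential} if $\theta(t)=\mathbb P(X_1>t)$ and $\mathbb P(X_1+X_2>t)/\theta(t)\to2$ as $t\to\infty$, for independent, identically distributed $X_1,X_2>0$. We call $k$ subexponential if $\min\{1,k/k(1)\}$ is. Positive nonincreasing functions that vary regularly with negative index are subexponential \cite[Corollary 1.3.2]{EKM}.
\end{itemize}

\section{Main results}\label{sec:results}

\subsection{Assumptions and solutions}
\begin{assumption}\label{ass:kernel}
The kernel is $\K=\K_0+k$, where:
\begin{enumerate}
\item[(K1)] $k:(0,\infty)\to[0,\infty)$ is nonincreasing, right-continuous, integrable near $0$, and tends to $0$ at infinity.
\item[(K2)] $\K_0$ is a real Radon measure on $[0,\infty)$ with $B:=\K_0(\{0\})\ge0$. For some $\lambda_0,C_0>0$, the function $\hK_0$ is holomorphic and bounded on $\Re s>-\lambda_0$, and $\Re(s\hK_0(s))\ge C_0\min\{\Re s,0\}$ there. Moreover, $\liminf\Re\hK_0(s)\ge B$ as $|s|\to\infty$ in $\Cp$.
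\end{enumerate}
\end{assumption}
The model case is $\K_0=B\delta_0$. General $\K_0$ are allowed in order to include the kernels of \cite[Theorem 2.2]{MS}. Let $\Lambda=-\mathrm dk$, a positive measure on $(0,\infty)$. The function
\[
\varphi_k(s)=s\widehat k(s)=\int_{(0,\infty)}(1-e^{-sr})\,\Lambda(\mathrm dr)
\]
is continuous on $\Cp$, where it satisfies $\Re\varphi_k\ge0$ and $\varphi_k(s)=o(|s|)$ at infinity. We define
\begin{equation}\label{symbols}
\varphi=s\hK,\qquad p=1+\tau\varphi,\qquad n=c^2+\gamma\varphi+\nu s,\qquad D_\mu=s^2p+\mu n .
\end{equation}

\begin{assumption}\label{ass:stab}
One of the following holds.
\begin{enumerate}
\item[(S1)] $\nu>0$, no $D_{\mu_j}$ vanishes in $\Cp$, and
\[
q_\infty:=\liminf_{|s|\to\infty,\ s\in\Cp}\big[\delta\Re\hK(s)+\nu\big(1+\tau\Re\varphi_k(s)\big)\big]>0 .
\]
\item[(S2)] $\nu=0$, $\delta>0$, $\K_0=B\delta_0$, $k$ is completely monotone, and $\K\ne0$.
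\end{enumerate}
\end{assumption}
For instance, (S1) holds if $\nu>0$, $\delta\ge0$ and $\Re\hK\ge0$; see Lemma~\ref{lem:verify}.

We take data $\psi_0\in H_0^1(\Omega)$ and $\psi_1,\psi_2\in L^2(\Omega)$ with $B\psi_1\in H^1_0(\Omega)$, and put $z_1=\tau\psi_2+\psi_1$. By a \emph{solution} we mean a function whose coefficient on each $e_j$ solves, with $\mu=\mu_j$ and $v=\psi'$, the modal problem
\begin{equation}\label{mode}
\begin{gathered}
z''+\mu(\gamma w+c^2\psi+\nu v)=0,\qquad w=\K*v,\qquad z=\tau w+\psi,\\
\psi(0)=\psi_0,\qquad w(0)=B\psi_1,\qquad z'(0)=z_1,
\end{gathered}
\end{equation}
with $\psi,w\in H^1_\loc[0,\infty)$ and $z\in H^2_\loc[0,\infty)$. We use the same letter for a function and for its coefficient. Problem \eqref{mode} is uniquely solvable (Appendix~\ref{app:solv}), and the weak solutions of \cite[Theorem 2.1]{MS} are solutions in this sense. If $B=0$, only the combination $z_1$ of $\psi_1$ and $\psi_2$ is prescribed, in agreement with the compatibility condition in \cite{MS}.

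\subsection{Asymptotic behavior}
Let
\[
\beta=\sup\{\lambda\ge0:\ k(t)=O(e^{-\lambda t})\text{ as }t\to\infty\}\in[0,\infty].
\]
Since $k$ is monotone, $-\beta$ is the abscissa of convergence of $\widehat k$.

\begin{theorem}[Decay at the rate of the kernel]\label{thm:decay}
Let Assumptions~\ref{ass:kernel} and~\ref{ass:stab} hold.
\begin{enumerate}
\item[(i)] There is a bounded function $\Theta$, tending to $0$ at infinity, such that $\cE(t)\le\Theta(t)\cE(0)$ for all solutions.
\item[(ii)] If $\beta>0$, then $\cE(t)\lesssim e^{-\lambda t}\cE(0)$ for some $\lambda>0$. If $\beta=0$, then $\cE$ does not decay exponentially for any solution with $\psi_0\neq0$.
\item[(iii)] If $\theta$ is subexponential and $k=O(\theta)$ at infinity, then $\cE(t)\lesssim\theta(t)^2\cE(0)$.
\item[(iv)] If $k$ is subexponential, then for every solution, as $t\to\infty$,
\[
\frac{\psi(t)}{k(t)}\to\frac{\gamma}{c^2}\psi_0,\quad \frac{w(t)}{k(t)}\to-\psi_0\quad\text{in }H^1_0(\Omega),\qquad \frac{z_t(t)}{k(t)}\to0\quad\text{in }L^2(\Omega).
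\]
In particular,
\begin{equation}\label{limit}
\frac{E(t)}{k(t)^2}\to\frac{\gamma(\gamma-\tau c^2)}{2c^2}\|\nabla\psi_0\|^2,\qquad
\frac{\cE(t)}{k(t)^2}\to\Big(1+\frac{\gamma^2}{c^4}\Big)\|\nabla\psi_0\|^2 .
\end{equation}
\end{enumerate}
\end{theorem}

We add two comments.
\begin{enumerate}
\item[1.] By Lemma~\ref{lem:MS}, part (ii) with $k=0$ contains \cite[Theorem 2.2]{MS}. It removes the condition $\psi_1=0$ and includes the critical case $\gamma=\tau c^2$.
\item[2.] Part (iv) shows that the bound in (iii) is sharp. The leading term does not depend on $\nu$, $\psi_1$ or $\psi_2$.
\end{enumerate}

\begin{theorem}[Optimal exponent]\label{thm:rate}
Let Assumptions~\ref{ass:kernel} and~\ref{ass:stab} hold with $\K_0=B\delta_0$ and $\beta>0$. Define
\[
\lambda_*=\sup\{\lambda\le\beta:\ \text{no $D_{\mu_j}$ vanishes in }\Re s>-\lambda\}.
\]
Then $\lambda_*>0$, and $\cE(t)\lesssim e^{-2\lambda t}\cE(0)$ for every $\lambda<\lambda_*$. For every $\lambda>\lambda_*$ there is a solution for which $e^{2\lambda t}\cE(t)$ is unbounded.
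\end{theorem}

\subsection{The range of the coefficients}
Let $\K=B\delta_0+k\neq0$, where $k$ satisfies (K1) and is completely monotone. By Bernstein's theorem, $k(t)=\int_{(0,\infty)}e^{-rt}\sigma(\mathrm dr)$ for a positive measure $\sigma$ with $\int(1+r)^{-1}\sigma(\mathrm dr)<\infty$. For $\omega>0$ put
\[
a(\omega)=\Re\hK(i\omega)=B+\int\frac{r\,\sigma(\mathrm dr)}{r^2+\omega^2},\qquad
b(\omega)=\Re\varphi(i\omega)=\int\frac{\omega^2\sigma(\mathrm dr)}{r^2+\omega^2},
\]
and $q=\delta a+\nu(1+\tau b)$. If $\delta\ge0$, then either $q>0$ or $\delta=\nu=0$. If $\delta<0$, then $q$ is strictly increasing when $k\neq0$ and constant when $k=0$. We can therefore define
\[
\mu_*=\begin{cases}
0&\text{if $q>0$ on $(0,\infty)$},\\
\infty&\text{if $q\le0$ on $(0,\infty)$},\\
\omega_*^2\,\dfrac{1+\tau b(\omega_*)}{c^2+\gamma b(\omega_*)}&\text{otherwise, where $\omega_*$ is the unique zero of $q$.}
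\end{cases}
\]

\begin{theorem}[Stability threshold]\label{thm:range}
For such a kernel and any $\tau,c,\gamma>0$, $\nu\ge0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cE(t)\to0$ for every solution;
\item[(b)] $\mu_1>\mu_*$;
\item[(c)] Assumption~\ref{ass:stab} holds.
\end{enumerate}
If $\mu_1<\mu_*$ and $q\not\equiv0$, then $e^{-\lambda t}\cE(t)$ is unbounded for some solution and some $\lambda>0$.
\end{theorem}

Thus the energy decays on every bounded domain if and only if $q>0$. For $\nu=0$ this means $\gamma>\tau c^2$. For $\nu>0$ and $k\ne0$ it means that $\gamma\ge\tau c^2$ or
\[
0<(\tau c^2-\gamma)\Big(B+\int_0^\infty k\dd t\Big)\le\nu .
\]
For $\K=\delta_0$ it is the classical condition $\gamma+\nu>\tau c^2$.

\section{Examples of covered kernels}\label{sec:examples}

\subsection*{Verifying Assumption~\ref{ass:stab}}
Writing $n=c^2p+\delta\varphi+\nu s$, we obtain the identity
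\begin{equation}\label{id}
\Re(sp\bar n)=\Re s\,\big(c^2+2\tau c^2\Re\varphi+\tau\gamma|\varphi|^2\big)+|s|^2\big(\delta\Re\hK+\nu\Re p\big).
\end{equation}

\begin{lemma}\label{lem:verify}
Let Assumption~\ref{ass:kernel} hold. If $\nu+\delta\Re\hK>0$ on $\Cp\setminus\{0\}$, then no $D_\mu$ with $\mu>0$ vanishes in $\Cp$. This is the case under \textup{(S2)}. If $\nu>0$ and $\nu+\delta\Re\hK$ has a positive lower bound, then \textup{(S1)} holds.
\end{lemma}
\begin{proof}
On $\Cp$ we have $\Re\varphi\ge0$, so $\Re p\ge1$ and $\Re n\ge c^2$. Clearly $D_\mu(0)=\mu c^2$. For $s\ne0$,
\begin{equation}\label{factor}
D_\mu=sn\Big(\frac{sp}{n}+\frac\mu s\Big),
\end{equation}
and the last factor has positive real part by \eqref{id}. Under (S2), $\Re\hK(s)=B+\int\Re(s+r)^{-1}\sigma(\mathrm dr)>0$. The last claim follows from $\Re\varphi_k\ge0$.
\end{proof}

Convex $k$ satisfy $\Re\widehat k\ge0$ \cite{NS}. So (S1) holds for $\K=B\delta_0+k$ with $k$ convex whenever $\nu>0$ and $\delta\ge0$.

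\subsection*{The kernels of Meliani and Said-Houari}
The hypotheses of \cite[Theorem 2.2]{MS} include the following three.
\begin{enumerate}
\item[($\mathcal A3$)] $\K*(A\delta_0+\mathsf r)=1$ with $A\ge0$ and $\mathsf r\in L^m_\loc$ for some $m>1$. If $\K(\{0\})\ne0$, then $\mathsf r\in W^{1,m}_\loc$.
\item[($\mathcal A4$)] $\int_0^te^{\lambda r}(\K*y)\,y\dd r\ge\tilde c\int_0^te^{\lambda r}|\K*y|^2\dd r$, with $\tilde c>0$.
\item[($\mathcal A5$)] $\int_0^te^{\lambda r}(\K*y')\,y\dd r\ge-\frac\lambda2\int_0^te^{\lambda r}(\K*y)\,y\dd r$ if $y(0)=0$.
\end{enumerate}
The last two are required for all $t>0$ and $0\le\lambda\le\lambda_{\sup}$, where $\lambda_{\sup}>0$.

\begin{lemma}\label{lem:MS}
A Radon measure $\K$ satisfying $(\mathcal A3)$--$(\mathcal A5)$ satisfies Assumption~\ref{ass:kernel} with $k=0$. It satisfies \textup{(S1)} whenever $\nu>0$ and $\delta\ge0$.
\end{lemma}
\begin{proof}
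By ($\mathcal A4$) and the Cauchy--Schwarz inequality, convolution with $\K$ has norm at most $1/\tilde c$ on $L^2(e^{\lambda_{\sup}t}\dd t)$. Hence $\hK$ is holomorphic and bounded by $1/\tilde c$ on $\Re s>-\lambda_{\sup}/2$. Take $y\in C_c^\infty(0,\infty)$, let $t\to\infty$, and use Plancherel's theorem on the line $\Re s=-\lambda/2$. This gives $\Re\hK\ge0$ and $\Re(s\hK)\ge\Re s/\tilde c$ for $-\lambda_{\sup}/2<\Re s\le0$. For $\lambda=0$ both left-hand sides are nonnegative for every $t$, so they remain nonnegative with a decreasing exponential weight. This gives $\Re\hK\ge0$ and $\Re(s\hK)\ge0$ for $\Re s>0$. If $B=0$, (K2) follows.

Let $B\ne0$. Then $A=0$, because $A\K=1-\K*\mathsf r$ has no atom. Differentiating $\K*\mathsf r=1$ gives $\mathsf r(0)\K+\K*\mathsf r'=\delta_0$, so $h=\K-B\delta_0$ is a locally integrable function. Thus $e^{-i\omega t}h\to0$ in distributions as $|\omega|\to\infty$. By Montel's theorem, the uniformly bounded functions $\widehat h(\cdot+i\omega)$ tend to $0$ locally uniformly. Splitting $h$ at a small time shows that also $\widehat h\to0$ uniformly as $\Re s\to\infty$. So $\hK\to B$ at infinity in $\Cp$, which gives $B>0$ and (K2). Lemma~\ref{lem:verify} gives (S1).
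\end{proof}

\begin{example}
For the Abel kernel with $\gamma>\tau c^2$, $\nu\ge0$ and $\psi_0\ne0$,
\[
E(t)\sim\frac{\gamma(\gamma-\tau c^2)}{2c^2\,\Gamma(\alpha)^2}\,\|\nabla\psi_0\|^2\;t^{2\alpha-2}.
\]
The case $\nu=0$ is a fractional MGT equation of \cite{KN}. If $\gamma<\tau c^2$ and $\nu>0$, then $0<\mu_*<\infty$, and $\omega_*$ solves
\[
\nu\omega^\alpha+\nu\tau\omega\sin(\pi\alpha/2)=(\tau c^2-\gamma)\cos(\pi\alpha/2).
\]
The problem is then stable on small domains and unstable on large ones.
\end{example}

\begin{example}
Let $\mu_1>\mu_*$ and $\psi_0\neq0$. For $\K=(1+t)^{-m}$ with any $m>0$, the norm $\cE$ has exact order $t^{-2m}$. For the Mittag-Leffler kernel $t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha)$, $0<\alpha<1$, it has exact order $t^{-2-2\alpha}$.
\end{example}

\begin{example}
For $\K=e^{-\beta t}$ and $\nu>0$ one finds
\[
\mu_*=\frac{\beta\max\{\tau c^2-\gamma-\nu\beta,\,0\}}{\nu(c^2+\gamma+\nu\beta)} .
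\]
This agrees with the Routh--Hurwitz criterion for the cubic $(s+\beta)D_\mu(s)$.
\end{example}

\subsection*{A kernel that is not covered}
Well-posedness in \cite{MS} rests on ($\mathcal A3$) and on two positivity conditions, whose frequency form is $\Re\hK\ge0$ and $\Re(s\hK)\ge0$ on $\Cp$. One might hope that, under these conditions alone, exponential decay of the kernel passes to the energy. This is false.

\begin{proposition}\label{prop:counter}
Let $G(t)=t^{-2/3}e^{-t}/\Gamma(1/3)$ for $t>0$ and $G(t)=0$ otherwise. The kernel
\[
\K(t)=G(t)+\tfrac12G(t-1)+2e^{-t}
\]
satisfies $(\mathcal A3)$, and $\Re\hK\ge0$ and $\Re(s\hK)\ge0$ on $\Cp$. For all $\tau,c,\gamma,\nu>0$ and every $\Omega$, there is a solution for which $\cE$ does not decay exponentially.
\end{proposition}
\begin{proof}
We have $\hK=J+2/(s+1)$ with $J=(s+1)^{-1/3}(1+\frac12e^{-s})$. Hence
\[
\frac1{s\hK}=\frac{(s+1)^{1/3}}{s}\cdot\Big(1+\tfrac12e^{-s}+2(s+1)^{-2/3}\Big)^{-1}.
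\]
The first factor is the transform of an $L^2_\loc$ function and the second that of a Radon measure. So ($\mathcal A3$) holds.

For $\omega>0$ we have $|J(i\omega)|\le\frac32$ and $-\frac\pi3\le\arg J(i\omega)\le\frac13\arctan\frac1\omega$. Thus $\Re J(i\omega)\ge0$ and $\Im J(i\omega)\le1/(2\omega)$. Also $|\Im J(i\omega)|\le\omega\int t\,(G(t)+\frac12G(t-1))\dd t=\omega$. Therefore
\[
\Re\varphi(i\omega)\ge\frac{2\omega^2}{1+\omega^2}-\min\{\tfrac12,\omega^2\}\ge0 .
\]
Since $\varphi=O(|s|^{2/3})$ at infinity, the Phragm\'en--Lindel\"of principle extends both inequalities to $\Cp$.

Choose $\omega_j\in-\frac{2\pi}3+2\pi\mathbb N$ with $\nu\mu_j/(\tau\omega_j^{5/3})\to\sqrt3/2$. Then, locally uniformly in $\zeta$,
\[
\frac{D_{\mu_j}(i\omega_j+\zeta)}{\tau(i\omega_j)^{8/3}}\to1+\tfrac12e^{2\pi i/3-\zeta}-\tfrac{\sqrt3}2e^{i\pi/6}=\tfrac12e^{2\pi i/3}(e^{-\zeta}-1).
\]
By Hurwitz's theorem, $D_{\mu_j}$ has a zero $s_j$ with $\Re s_j\to0$. For $\psi_0=0$ and $z_1=\sum2^{-j}e_j$, the $j$th coefficient of $\psi$ has transform $2^{-j}/D_{\mu_j}$ (Appendix~\ref{app:solv}). Exponential decay would make all these transforms holomorphic in one half-plane $\Re s>-\lambda$ with $\lambda>0$, which is impossible.
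\end{proof}

\section{A weighted energy inequality}\label{sec:weighted}

From now on we work with one mode, and $\mu$ ranges over the eigenvalues. All functions of time lie in $L^2(e^{-xt}\dd t)$ for some $x$, and identities between transforms are meant for large $\Re s$. For $\eps>0$ put
\[
\langle f,u\rangle_T=\int_0^Te^{-2\eps(T-t)}f(t)u(t)\dd t,\qquad\|f\|_T^2=\langle f,f\rangle_T .
\]
We use four standard facts, in which $\Phi$ is holomorphic near $\Pi_\eps$.
\begin{enumerate}
\item[(W1)] If $\Phi$ is bounded on $\Pi_\eps$ and square integrable on its boundary, then $\Phi=\widehat f$ with $\|f\|_T\le e^{-\eps T}\|\Phi(-\eps+i\,\cdot)\|_{L^2(\R)}$.
\item[(W2)] If $\widehat u=\Phi\widehat f$ and $|\Phi|\le M$ on $\Pi_\eps$, then $\|u\|_T\le M\|f\|_T$.
\item[(W3)] If $\widehat u=\Phi\widehat f$ and $\Re\Phi\ge0$ on $\Pi_\eps$, then $\langle u,f\rangle_T\ge0$.
\item[(W4)] For a positive measure $m$, $\|m*f\|_T\le\int_{[0,T]}\|f\|_{T-r}\,m(\mathrm dr)$.
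\end{enumerate}
The first two follow from the Paley--Wiener theorem and causality. For the third, apply (W2) to $(\Phi-1)/(\Phi+1)$ to get $\|u-f\|_T\le\|u+f\|_T$. The last is Minkowski's inequality.

\subsection{Admissible kernels}
Let $L$ be a Radon measure with $L(\{0\})=B$ whose transform is holomorphic near $\Pi_\eps$ and bounded on $\Pi_\eps$. In this section $\varphi,p,n,D=D_\mu$ are defined by \eqref{symbols} with $L$ in place of $\K$. We set
\[
W=1+|\varphi|+\nu|s|,\qquad U=\frac1{|D|}\Big((1+|s|)(1+|\varphi|)+\sqrt\mu\,W+\frac{\mu W}{1+|s|}\Big).
\]
Note that $|p|+|n|\lesssim W$. We call $(L,\eps)$ \emph{admissible with constant $N$} if, for all $s\in\Pi_\eps$ and all eigenvalues $\mu$:
\begin{enumerate}
\item[(E0)] $|\varphi|\le N(1+|s|)$, $B|s|\le N(1+|\varphi|)$ and $\Re\varphi\ge-N$; if $\nu=0$, also $\Re\widehat L\ge0$;
\item[(E1)] $W(|s|^2+\mu)\le N(1+|s|)|D|$;
\item[(E2)] $\int_\R U(-\eps+i\omega)^2\dd\omega\le N$.
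\end{enumerate}

\begin{proposition}\label{prop:weighted}
Let $(L,\eps)$ be admissible with constant $N$, and let $\delta>0$ if $\nu=0$. Let $\rho\in H^1_\loc$, and let $(\psi,w)$ solve \eqref{mode} with the conditions on $w$ replaced by
\[
w=L*v+\rho,\qquad w(0)=B\psi_1+\rho(0).
\]
Assume that $\eps\le\frac12$ or $\rho=0$. Put $\cD=|z_1|+\sqrt\mu\,(|\psi_0|+B|\psi_1|+|\rho(0)|)$ and
\[
y(T)=|z'(T)|+\sqrt\mu\,\big(|w(T)|+|\psi(T)|+\|\psi\|_T+\iota\|v\|_T\big).
\]
Then, for all $T\ge0$,
\begin{equation}\label{weighted}
y(T)\le Ce^{-\eps T}\cD+M\sqrt\mu\,\|\rho+\rho'\|_T .
\end{equation}
Neither $C$ nor $M$ depends on $\mu$, and $M$ depends on $(L,\eps)$ only through $N$.
\end{proposition}

\begin{proof}
Put $f=\rho+\rho'$, $\rho_0=\rho(0)$ and $P=\tau s^2+\gamma\mu$. Let $\cR$ denote any quantity of the form of the right-hand side of \eqref{weighted}. Taking Laplace transforms, and using $\tau D-pP=\mu(\tau\nu s-\delta)$, we find
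\begin{equation}\label{laplace}
\begin{aligned}
D\widehat v&=\tau s^2w(0)+sz_1-\mu c^2\psi_0-sP\widehat\rho,\\
D\widehat\psi&=\tau s\,w(0)+z_1+\big(sp+\mu(\gamma\widehat L+\nu)\big)\psi_0-P\widehat\rho,\\
D\widehat{z'}&=-\tau\mu n\,w(0)+spz_1-\mu c^2p\psi_0+\mu s(\tau\nu s-\delta)\widehat\rho,
\end{aligned}
\end{equation}
and $\widehat w=\widehat L\widehat v+\widehat\rho$. Since $\widehat\rho=(\widehat f+\rho_0)/(s+1)$, each transform is a multiple of $\widehat f$ plus a term that depends only on the data.

\emph{Step 1: the forcing terms.} If $\eps\le\frac12$, then $|s+1|\gtrsim1+|s|$ on $\Pi_\eps$. By (E1), the coefficient of $\widehat f$ in $\widehat\psi$ is $O(1/W)$. In $\widehat v$ it is $O(|s|/W)$, which is bounded when $\nu>0$. In $\widehat w$ it is $O(|\varphi|/W+1)$. In $\widehat{z'}$ it is $O(\mu|s|/(|s|^2+\mu))=O(\sqrt\mu)$. These bounds depend on $L$ only through $N$.

\emph{Step 2: the data terms.} Mark these by a superscript $d$. The third line of \eqref{laplace} gives $|\widehat{z'}^{\,d}|\lesssim\cD U$. The first line gives
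\[
D\widehat v^{\,d}=\tau Bs^2\psi_1+sz_1-\mu c^2\psi_0+\frac{s(\tau s-\gamma\mu)}{s+1}\rho_0 .
\]
If $B>0$, then $W\lesssim1+|\varphi|$ by (E0). Hence, for every $B\ge0$, we have $\sqrt\mu\,W|\widehat v^{\,d}|/|s|\lesssim\cD U$ when $|s|\ge1$. Since $\widehat\psi=(\widehat v+\psi_0)/s$ and $\widehat w=\varphi\widehat v/s+\widehat\rho$, it follows that
\[
\sqrt\mu\,\big(|\widehat\psi^{\,d}|+|\widehat w^{\,d}|+\iota|\widehat v^{\,d}|\big)\lesssim\cD\Big(U+\frac1{1+|s|}\Big).
\]
For $|s|\le1$ the same bound follows from \eqref{laplace}, because $|D|\gtrsim\mu$ and $\widehat L$ is bounded. By (E1), $U$ is bounded. So (E2), (W1), (W2) and Step 1 give
\begin{equation}\label{L2}
\|z'\|_T+\sqrt\mu\,\big(\|\psi\|_T+\|w\|_T+\iota\|v\|_T\big)\le\cR .
\end{equation}
From $\rho=\rho_0e^{-t}+e^{-t}*f$ we also get $\sqrt\mu\,(|\rho(T)|+\|\rho\|_T+\|\rho'\|_T)\le\cR$.

\emph{Step 3: pointwise bounds.} Let $\mathsf e=\frac12(z'^2+\mu c^2z^2+\mu\tau\delta w^2)$. Multiplying the equation by $z'=\tau w'+v$ gives $\mathsf e'=-\mu(\delta wv+\nu v^2+\nu\tau w'v)$. We integrate against $e^{-2\eps(T-t)}$ and use \eqref{L2} to obtain
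\begin{equation}\label{energy}
\mathsf e(T)\le\cR^2-\mu\delta\langle w,v\rangle_T-\mu\nu\tau\langle w',v\rangle_T .
\end{equation}

Let $\nu=0$. By (W3), $\langle L*v,v\rangle_T\ge0$, and integration by parts gives
\[
\langle\rho,v\rangle_T=\rho(T)\psi(T)-e^{-2\eps T}\rho_0\psi_0-\langle\rho'+2\eps\rho,\psi\rangle_T .
\]
Hence $\mathsf e(T)\le\cR^2+\cR\sqrt\mu\,|\psi(T)|$. Since $\delta>0$, $\mathsf e$ is equivalent to $z'^2+\mu w^2+\mu\psi^2$, and \eqref{weighted} follows.

Let $\nu>0$. Put $u=L*v=w-\rho\in H^1_\loc$, so that $u(0)=B\psi_1$, and put $j_h=h^{-1}\mathbf 1_{(0,h)}$. The transform of $j_h*u'+B\psi_1j_h$ is $\varphi$ times that of $j_h*v$. So (W3) with $\Phi=\varphi+N$ gives
\[
\langle j_h*u'+B\psi_1j_h,\ j_h*v\rangle_T\ge-N\|j_h*v\|_T^2 .
\]
If $B>0$, then $Bv=u-(L-B\delta_0)*v$, and $L-B\delta_0$ has no atom at $0$. A Neumann series on a short interval shows that $v(t)\to\psi_1$ as $t\to0$. Hence $\langle j_h,j_h*v\rangle_T\to\frac12\psi_1e^{-2\eps T}$ as $h\to0$. For every $B\ge0$ we conclude that
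\[
\langle u',v\rangle_T\ge-N\|v\|_T^2-\tfrac12B\psi_1^2e^{-2\eps T}.
\]
With \eqref{L2} and \eqref{energy}, this gives $\mathsf e(T)\le\cR^2$. Moreover,
\[
\mu\psi(T)^2=\mu\big(e^{-2\eps T}\psi_0^2+2\langle\psi,v\rangle_T+2\eps\|\psi\|_T^2\big)\le\cR^2 .
\]
Finally, $2\mathsf e=z'^2+\mu(\tau\gamma w^2+2\tau c^2w\psi+c^2\psi^2)$ with $\gamma>0$. So $z'^2+\mu w^2$ is bounded by a combination of $\mathsf e$ and $\mu\psi^2$, whatever the sign of $\delta$.
\end{proof}

\subsection{Splitting the kernel}

\begin{lemma}\label{lem:split}
Let Assumptions~\ref{ass:kernel} and~\ref{ass:stab} hold. There is $N$ such that, for every $\eta>0$, one can find $L$, $\eps\in(0,\frac12]$, and a nonincreasing right-continuous $g:[0,\infty)\to[0,\eta]$ with the following properties.
\begin{enumerate}
\item[(a)] $(L,\eps)$ is admissible with constant $N$.
\item[(b)] $g\le k$ and $\Lambda_g:=-\mathrm dg\le\Lambda$ on $(0,\infty)$. If $k$ is subexponential, then $g/k\to1$ at infinity.
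\item[(c)] If $\psi\in H^1_\loc$ and $v=\psi'$, then $\rho=(\K-L)*v$ lies in $H^1_\loc$, vanishes at $0$, and satisfies
\[
\rho+\rho'=g(0)(\psi+\iota v)-\Lambda_g*(\psi+\iota v)-g\psi_0 .
\]
\end{enumerate}
If $\beta>0$, then $(\K,\eps)$ itself is admissible for small $\eps$.
\end{lemma}

\begin{proof}
We will construct $L$ so that the following hold on $\Pi_\eps$ for all small $\eps$, with constants $\kappa>0$ and $\omega_0\ge1$ that do not depend on $\eta$ or $\eps$:
\begin{enumerate}
\item[(C1)] $\kappa|\varphi|\le1+|s|$ and $\Re p\ge\frac12$;
\item[(C2)] $|D|\ge\kappa\mu$ for $|s|\le\omega_0$;
\item[(C3)] $\Re(sp\bar n)\ge\kappa W^2$, $|n|\ge\kappa W$ and $|\varphi|\ge\kappa B|s|$ for $|s|\ge\omega_0$.
\end{enumerate}

\emph{Step 1: these conditions give admissibility.} The hidden constants in this step depend on $L$ only through $\kappa$ and $\omega_0$. Condition (E0) is clear, except for the sign of $\Re\widehat L$ when $\nu=0$, which is checked in Step 3. For $|s|\le\omega_0$, (C2) gives (E1) and $U\lesssim1$.

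Let $|s|\ge\omega_0$. By (C3) there is $\kappa_1>0$ with $\Re(sp/n)\ge\kappa_1$ and $|n|\ge\kappa_1|p|$. Take $\eps\le\kappa_1^2/4$. If $\mu\le2|s|^2/\kappa_1$, then $\Re(\mu/s)\ge-\kappa_1/2$, and \eqref{factor} gives $|D|\ge\kappa_1|s||n|/2$. Otherwise $|s^2p|\le\mu|n|/2$, so $|D|\ge\mu|n|/2$. Both cases give (E1).

For (E2), consider
\[
Y=\frac{sp}D=\frac1s-\frac{\mu n}{sD}.
\]
For fixed $\mu$, (E1) shows that $Y-1/(s+1)$ is holomorphic near $\Pi_\eps$ and is $O(|s|^{-2})$. By Cauchy's theorem, $\int_\R\Re Y(-\eps+i\omega)\dd\omega=\pi$. On this line,
\[
\Re Y=-\eps|Y|^2+\mu\Re(sp\bar n)/|D|^2 .
\]
We have $|Y|\lesssim1$ for $|s|\le\omega_0$. For $|s|\ge\omega_0$,
\begin{equation}\label{Y}
|Y|\lesssim1/|s|+\sqrt\mu\,W/|D| .
\end{equation}
To see this, use the first expression for $Y$ if $|s|^2\le\mu$, and the second otherwise. Let $I$ be the integral of $\mu W^2/|D|^2$ over the part $|s|\ge\omega_0$ of the line. It is finite by (E1). By (C3) and \eqref{Y}, $I\lesssim1+\eps I$, so $I\lesssim1$ for small $\eps$. For $|s|\ge\omega_0$ we have $1+|\varphi|\lesssim|p|$ and $W\lesssim|n|$, hence
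\[
U\lesssim|Y|+\sqrt\mu\,W/|D|+|1/s-Y| .
\]
Together with \eqref{Y}, this proves (E2).

\emph{Step 2: the case \textup{(S1)}.} For large $R$ put $g=\min\{k,k(R)\}$ and $L=\K-g$. Then $\Lambda_g$ is the restriction of $\Lambda$ to $(R,\infty)$, and (b) is clear. Since $g(t)=g(0)-\Lambda_g((0,t])$,
\begin{equation}\label{parts}
g*v=g(0)\psi-\Lambda_g*\psi-g\psi_0,\qquad(g*v)'=g(0)v-\Lambda_g*v .
\end{equation}
This gives (c).

For $s\in\Pi_\eps$ let $s^\circ=\max\{\Re s,0\}+i\Im s$. We write $o(1)$ for terms that become uniformly small when first $R$ is taken large and then $\eps$ small. The function $\varphi_{k-g}(s)=\int_{(0,R]}(1-e^{-sr})\Lambda(\mathrm dr)$ differs from $\varphi_k$ by at most $2k(R)$ on $\Cp$. For fixed $R$ it is Lipschitz on $\Pi_1$. By Cauchy's estimate, $\hK_0$ is Lipschitz on $\Pi_{\lambda_0/2}$. Therefore
\[
\varphi_{k-g}(s)=\varphi_k(s^\circ)+o(1),\qquad\hK_0(s)=\hK_0(s^\circ)+o(1).
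\]
With (K2), we obtain (C1) and
\[
\Re p(s)\ge1+\tau\Re\varphi_k(s^\circ)-o(1),\qquad\widehat L(s)=\hK(s^\circ)+o(1)\quad\text{for }|s|\ge1 .
\]
Recall that $\liminf\Re\hK\ge B$ at infinity in $\Cp$. So we can fix $\omega_0$ such that, for $|s|\ge\omega_0$,
\[
\delta\Re\widehat L+\nu\Re p\ge\tfrac12\min\{q_\infty,1\},\qquad\Re(n/s)\ge\nu/2,\qquad|\varphi|\ge B|s|/2 .
\]
In \eqref{id}, written for $L$, the first term is nonnegative if $\Re s\ge0$, and is $O(\eps|s|^2)$ otherwise. Since $W\lesssim|s|$, (C3) follows.

For the original kernel $\K$, the function $n(s)+\xi s^2p(s)$ is continuous on the compact set
\[
\{s\in\Cp:|s|\le\omega_0\}\times\big(\{1/\mu_j:j\ge1\}\cup\{0\}\big).
\]
It has no zero there, by (S1) and because $\Re n\ge c^2$. On bounded sets, $s\widehat L(s)=s^\circ\hK(s^\circ)+o(1)$. This gives (C2).

If $\beta>0$, then $\varphi_k$ is Lipschitz on $\Pi_\lambda$ for $\lambda<\beta$, and the same argument works with $g=0$.

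\emph{Step 3: the case \textup{(S2)}.} Fix $r_1\in(0,1)$ such that $\K_a=B\delta_0+\int_{(r_1,\infty)}e^{-rt}\sigma(\mathrm dr)$ is not zero. For small $r_0<r_1$ put
\[
k_1=\int_{(0,r_0]}e^{-rt}\sigma(\mathrm dr),\qquad\ell=k_1-k_1(0)e^{-t},\qquad L=\K-\ell,
\]
\[
g=\ell+\ell'=k_1+k_1'=\int_{(0,r_0]}(1-r)e^{-rt}\sigma(\mathrm dr).
\]
Thus $L$ arises by moving the mass $\sigma((0,r_0])$ to the point $r=1$. Since $\ell(0)=0$, we have $\rho+\rho'=g*v$, and \eqref{parts} gives (c). The inequalities in (b) are clear, and $g(0)\to0$ as $r_0\to0$. Moreover,
\[
0\le k(t)-g(t)\le O(e^{-r_0t})-k'(t)\le O(e^{-r_0t})+k(t-1)-k(t).
\]
This is $o(k(t))$ if $k$ is subexponential, by (F1) in Appendix~\ref{app:sub}.

Take $\eps\le r_0/2$, and let $o(1)$ now refer to taking first $r_0$ and then $\eps$ small. For $s\in\Pi_\eps$ and $r\ge r_0$ we have $\Re s+r\ge r/2$ and $|s|\le3|s+r|$. Hence
\[
\Re\widehat L\ge\Re\hK_a\ge B,\qquad|\varphi-s\hK_a|\le3\sigma((0,r_1]),\qquad|\hK_a|\le C_a:=B+2\int_{(r_1,\infty)}\frac{\sigma(\mathrm dr)}r .
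\]
On $\Cp$ we have $|s\widehat\ell|\le\|\ell'\|_{L^1}\le2k_1(0)$. For fixed $r_0$, $\varphi$ is Lipschitz on $\Pi_{r_0/2}$. So $\varphi(s)=s^\circ\hK(s^\circ)+o(1)$ uniformly on $\Pi_\eps$. This gives (C1) and $|n|\gtrsim W$. With Lemma~\ref{lem:verify}, it gives (C2) as in Step 2, with $\omega_0=1$.

By the Cauchy--Schwarz inequality, $|\hK_a|^2\le C_a\Re\hK_a$. For $|s|\ge1$ we also have
\[
|s|^2\Re\hK_a\ge B+\frac12\int_{(r_1,\infty)}\frac{r\,\sigma(\mathrm dr)}{(1+r)^2}>0 .
\]
Thus $W^2\lesssim|s|^2\Re\widehat L$ for $|s|\ge1$, uniformly in $r_0$. The first term in \eqref{id} is at least $-C\eps W^2$, and $\delta>0$. So (C3) holds. If $\beta>0$, then $L=\K$ as soon as $r_0<\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:decay}: Decay at the rate of the kernel}\label{sec:decay}

Take $N$ from Lemma~\ref{lem:split}, and let $M\ge1$ be the corresponding constant in Proposition~\ref{prop:weighted}. Fix $L,\eps,g$ for $\eta=1/(4M)$. A solution of \eqref{mode} satisfies the hypotheses of Proposition~\ref{prop:weighted} with $\rho=(\K-L)*v$. By Lemma~\ref{lem:split}(c) and (W4),
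\[
y(T)\le Ce^{-\eps T}\cD+M\big(g(0)y(T)+(\Lambda_g*y)(T)+\|g\|_T\cD\big).
\]
Put $m=\frac43M\Lambda_g$, a measure of mass at most $\frac13$, and $F(T)=e^{-\eps T}+\|g\|_T$. Then $y\le C\cD F+m*y$. Since $y$ is continuous, iteration gives
\begin{equation}\label{renewal}
y\le C\cD\sum_{l\ge0}m^{*l}*F .
\end{equation}
The series does not depend on $\mu$. Summed over the modes, $\cD^2$ is equivalent to $\cE(0)$, and $y(t)^2$ dominates $\cE(t)$.

\subsubsection*{Proof of \textup{(i)}}
The function $F$ is bounded and tends to $0$. By dominated convergence, so does the series in \eqref{renewal}.

\subsubsection*{Proof of \textup{(ii)}}
If $\beta>0$, apply Proposition~\ref{prop:weighted} with $L=\K$ and $\rho=0$. Conversely, suppose that $\cE$ decays exponentially, and choose a mode with $\psi_0\neq0$. Then $\widehat w$ and $\widehat v=s\widehat\psi-\psi_0$ are holomorphic near $0$, and $\widehat v(0)\ne0$. So $\widehat k=\widehat w/\widehat v-\hK_0$ extends holomorphically to a neighborhood of $0$. By Landau's theorem \cite[Ch.~II, Theorem 5b]{Wi}, a finite abscissa of convergence of the transform of a nonnegative function is a singular point. Hence $\beta>0$.

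\subsubsection*{Proof of \textup{(iii)}}
We have $g\lesssim\theta$ on $[0,\infty)$, so $F\lesssim\theta$ by (F2) in Appendix~\ref{app:sub}. We may assume $m\ne0$. Let $X_0$ have tail $\theta$, and let $X_1,X_2,\dots$ have tail $g/g(0)$, all independent. All these tails are dominated by the subexponential function $\min\{1,C\theta\}$. By (F3),
\[
(m^{*l}*\theta)(T)\le3^{-l}\,\mathbb P(X_0+\dots+X_l>T)\lesssim(2/3)^l\,\theta(T).
\]
So \eqref{renewal} gives $y\lesssim\cD\theta$.

\subsubsection*{Proof of \textup{(iv)}}
By (iii) and dominated convergence, it suffices to treat one mode. Put
\[
k_*=\min\{k,k(1)\},\qquad\psi_\infty=\gamma c^{-2}\psi_0,\qquad X=\psi-k_*\psi_\infty,
\]
\[
\tilde y(T)=|z'(T)|+\sqrt\mu\,\big(|w(T)+k_*(T)\psi_0|+|X(T)|+\|X\|_T+\iota\|v\|_T\big).
\]
By the proof of (iii) and (F2), $\tilde y=O(k_*)$ on $[0,\infty)$.

Fix $T\ge1$. Since $c^2\psi_\infty=\gamma\psi_0$, the functions
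\[
\psi-k(T)\psi_\infty,\qquad w+k(T)\psi_0,\qquad\rho+k(T)\psi_0
\]
again satisfy the hypotheses of Proposition~\ref{prop:weighted}, with data bounded uniformly in $T$. By Lemma~\ref{lem:split}(c), their forcing term is
\[
g(0)(X+\iota v)-\Lambda_g*(X+\iota v)+\big(g(0)k_*-\Lambda_g*k_*\big)\psi_\infty+\big(k(T)-g\big)\psi_0 .
\]
By Lemma~\ref{lem:tail}, $g(0)k_*-\Lambda_g*k_*=o(k)$. By (F2) and Lemma~\ref{lem:split}(b), the last two terms therefore have $\|\cdot\|_T$-norm $o(k(T))$. Also $\|k_*-k(T)\|_T$ and $e^{-\eps T}$ are $o(k(T))$. Hence \eqref{weighted} and (W4) give
\[
\tilde y(T)\le M\big(g(0)\tilde y(T)+(\Lambda_g*\tilde y)(T)\big)+o(k(T)).
\]
Let $S=\limsup_{T\to\infty}\tilde y(T)/k(T)$, which is finite. Lemma~\ref{lem:tail} gives $S\le2Mg(0)S\le S/2$, so $S=0$. This proves the three limits. For \eqref{limit}, note that $z/k\to\delta c^{-2}\psi_0$ and $\delta^2c^{-2}+\tau\delta=\gamma\delta c^{-2}$. \qed

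\section{Proof of Theorem~\ref{thm:rate}: The optimal exponent}\label{sec:rate}

Here all symbols refer to $\K$. By Lemma~\ref{lem:split}, $(\K,\eps)$ is admissible for small $\eps$, so $\lambda_*>0$. Let $\eps<\lambda<\lambda'<\lambda_*$. We show that $(\K,\lambda)$ is admissible. Proposition~\ref{prop:weighted} with $\rho=0$ then gives the decay estimate.

On $\Pi_{\lambda'}$, the function $\hK$ is bounded and $\varphi$ is Lipschitz. Under (S2), $\sigma$ is supported in $[\beta,\infty)$, so $\Re\hK\ge0$ there. This gives (E0).

Let $s\in i\R$ and $|\zeta-s|\le\lambda'$. Then
\[
D(\zeta)-D(s)=(\zeta^2-s^2)p(s)+\mu\nu(\zeta-s)+\big(\varphi(\zeta)-\varphi(s)\big)(\tau\zeta^2+\gamma\mu).
\]
We claim that $|\varphi(\zeta)-\varphi(s)|\lesssim W(s)/(1+|s|)$. This is clear if $\nu>0$. If $\nu=0$, then $|\zeta+r|\gtrsim|s+r|$ for $r\ge\beta$, and so
\[
|\varphi'(\zeta)|\le B+\int\frac{r\,\sigma(\mathrm dr)}{|\zeta+r|^2}\lesssim\Re\hK(s)\lesssim\frac{W(s)}{1+|s|}.
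\]
With (E1) at $s$, we get $|D(\zeta)|\le C_1|D(s)|$, where $C_1$ is independent of $s$ and $\mu$.

Since $D$ has no zero in the disc $|\zeta-s|<\lambda'$, the function $\log(C_1|D(s)|/|D(\zeta)|)$ is nonnegative and harmonic there. Its value at the center is $\log C_1$. Harnack's inequality gives $|D(\zeta)|\gtrsim|D(s)|$ for $|\zeta-s|\le\lambda$. On this smaller disc, each of $|D|$, $W$, $1+|\varphi|$, $1+|\zeta|$ and $|\zeta|^2+\mu$ is thus comparable to its value at the center. So (E1) extends to $\Pi_\lambda$, and $U(-\lambda+i\omega)\lesssim U(-\eps+i\omega)$ gives (E2).

Now let $\lambda>\lambda_*$, and suppose that $\cE=O(e^{-2\lambda t})$ for all solutions. For $\psi_0=B\psi_1=0$ and $z_1=e_j$ we have $\widehat\psi=1/D_{\mu_j}$, so these functions extend holomorphically to $\Re s>-\lambda$. Thus $\lambda_*\ge\min\{\lambda,\beta\}$, which forces $\lambda_*=\beta<\lambda$. It follows that $D_{\mu_1}$, and hence $\widehat k$, is meromorphic near $-\beta$. By Landau's theorem, $-\beta$ is a pole, so $\widehat k(x)\to+\infty$ as $x\downarrow-\beta$. Then
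\[
D_{\mu_1}(x)=x^2+\mu_1(c^2+\nu x)+x\hK(x)(\tau x^2+\gamma\mu_1)\to-\infty .
\]
Since $D_{\mu_1}(0)>0$, there is a zero in $(-\beta,0)$. This contradicts $\lambda_*=\beta$. \qed

\section{Proof of Theorem~\ref{thm:range}: The stability threshold}\label{sec:range}

We first locate the zeros of $D_\mu$ for $\mu>0$. By symmetry, it suffices to consider the closed first quadrant $Q$. There $\varphi=Bs+\int s(s+r)^{-1}\sigma(\mathrm dr)$ takes values in $Q$, so $p$ and $n$ have arguments in $[0,\pi/2)$. The function
\[
Z=D_\mu/n=\mu+s^2p/n
\]
is continuous on $Q$, holomorphic inside, and positive on $[0,\infty)$. By \eqref{id},
\[
\Im Z(i\omega)=\omega^3q(\omega)/|n(i\omega)|^2 .
\]
If $q(\omega)=0$, then $p/n$ is real at $i\omega$, and
\[
Z(i\omega)=\mu-\omega^2\,\frac{1+\tau b(\omega)}{c^2+\gamma b(\omega)} .
\]
So if $q\equiv0$, then $Z$ has a zero on the imaginary axis for every $\mu$. If $q\not\equiv0$, this happens exactly when $\mu=\mu_*$.

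Let $q\not\equiv0$ and $\mu\ne\mu_*$. We follow $\arg Z$ from $0$ along the real axis to a large $R$, along the arc to $iR$, and down the imaginary axis to $0$. On the arc, $Z=s^2(p/n)(1+O(1/R))$, so the argument at $iR$ lies in $(0,2\pi)$. There are three cases.
\begin{itemize}
\item If $q>0$ everywhere, the argument stays in $(0,\pi)$ on the way down and ends at $0$.
\item If $q<0$ everywhere, it stays in $(\pi,2\pi)$ and ends at $2\pi$.
\item Otherwise it stays in $(0,\pi)$ until $i\omega_*$, where $Z=\mu-\mu_*$. If $\mu>\mu_*$, it passes into $(-\pi,0)$ and ends at $0$. If $\mu<\mu_*$, it passes into $(\pi,2\pi)$ and ends at $2\pi$.
\end{itemize}
By the argument principle, $D_\mu$ has no zero in $\Cp$ if $\mu>\mu_*$, and has a zero with $\Re s>0$ if $\mu<\mu_*$.

\emph{\textup{(b)} implies \textup{(c)}.} If $\nu=0$, then $\mu_*<\infty$ forces $\delta>0$, which is (S2). If $\nu>0$, it remains to show $q_\infty>0$. As $|s|\to\infty$ in $\Cp$, we have $\hK\to B$, and $\liminf\Re\varphi_k\ge\sigma((0,\infty))$ by Fatou's lemma. Thus
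\[
q_\infty\ge\delta B+\nu\big(1+\tau\sigma((0,\infty))\big)=\lim_{\omega\to\infty}q(\omega).
\]
If $\delta\ge0$, this is at least $\nu$. If $\delta<0$, it is positive because $q$ is nondecreasing and somewhere positive.

\emph{\textup{(c)} implies \textup{(a)}.} This is Theorem~\ref{thm:decay}(i).

\emph{\textup{(a)} implies \textup{(b)}.} If $\mu_1\le\mu_*$, then $D_{\mu_1}(s_0)=0$ for some $s_0\in\Cp\setminus\{0\}$, and $D_{\mu_1}$ is holomorphic near $s_0$. Take the solution with $\widehat\psi=e_1/D_{\mu_1}$. If $\Re s_0>0$, it is not $O(e^{\lambda t})$ for any $\lambda<\Re s_0$, which also proves the last assertion of the theorem. If $\Re s_0=0$, then $x\widehat\psi(s_0+x)$ does not tend to $0$ as $x\downarrow0$. So $\psi(t)$ does not tend to $0$. \qed

\section{Conclusion}
For completely monotone kernels, the results above decide for all coefficients and all bounded domains whether the energy of \eqref{main} decays. When it does, they give its exact asymptotics for subexponential kernels and its optimal exponent for exponentially decaying ones. This answers the questions on fractional kernels and optimal rates raised in \cite[Section 7]{MS}, for every example listed there.

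Three points remain open. For $\nu=0$ we have treated only completely monotone kernels. For other nonincreasing kernels and $\gamma<\tau c^2$, we have no explicit necessary and sufficient form of (S1). Finally, we have not identified the optimal exponent when $\K_0$ is not a point mass.

\appendix

\section{Unique solvability of the modal problem}\label{app:solv}
We use only that, for large $\Re s$, the function $\hK$ is bounded, $\Re\varphi\ge0$, and $|\varphi|\ge B|s|/2$. This holds under Assumption~\ref{ass:kernel} and for the kernel of Proposition~\ref{prop:counter}. Then $|p|\ge1$ and $|n|\lesssim|s|$. So for fixed $\mu$ and large $\Re s$ we have $|D_\mu|\ge\frac12|s|^2|p|$, and
\[
\widehat v=\big(\tau Bs^2\psi_1+sz_1-\mu c^2\psi_0\big)/D_\mu=O(1/|s|).
\]
By the Paley--Wiener theorem, this defines $v\in L^2(e^{-xt}\dd t)$ for some $x$. Put $\psi=\psi_0+1*v$, $w=\K*v$ and $z=\tau w+\psi$. The formula for $\widehat v$ is equivalent to
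\[
z=\psi_0+\tau B\psi_1+tz_1-\mu\,t*(\gamma w+c^2\psi+\nu v).
\]
Hence $z\in H^2_\loc$, $w\in H^1_\loc$, and \eqref{mode} holds. If $\psi_0=B\psi_1=0$, then $\widehat\psi=z_1/D_\mu$.

For zero data, the integrated equation says that the causal operator with symbol $D_\mu/s^3$ annihilates $v\in L^2_\loc$. Applying the causal operator with the bounded symbol $s^2/D_\mu$ gives $1*v=0$. This proves uniqueness.

\section{Subexponential functions}\label{app:sub}
Let $\theta$ be subexponential. We use the following facts. For (F1) and (F3), see \cite[Lemmas 1.3.5 and A3.15]{EKM}.
\begin{enumerate}
\item[(F1)] $\theta(t-r)/\theta(t)\to1$ as $t\to\infty$, locally uniformly in $r$. Consequently, for every $\eps>0$ there is $C$ with $\theta(T-r)\le Ce^{\eps r/2}\theta(T)$ for $0\le r\le T$, and $e^{-\eps t}=o(\theta(t))$.
\item[(F2)] If $|u|\lesssim\theta$, then $\|u\|_T\lesssim\theta(T)$. If moreover $u/\theta\to u_\infty$, then $\|u-u_\infty\theta(T)\|_T=o(\theta(T))$. This follows from (F1) by dominated convergence.
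\item[(F3)] For $C\ge1$, the function $\min\{1,C\theta\}$ is subexponential. If $X_1,X_2,\dots$ are independent with tail $\theta$, then $\mathbb P(X_1+\dots+X_l>t)\le C'2^l\theta(t)$ for all $l$ and $t$ (Kesten's bound).
\end{enumerate}

\begin{lemma}\label{lem:tail}
Let $k$ be subexponential, $\theta=\min\{1,k/k(1)\}$, and let $m\le\Lambda$ be a finite positive measure on $(0,\infty)$ with mass $|m|$. If $0\le u\lesssim\theta$, then, as $T\to\infty$,
\[
\limsup\frac{(m*u)(T)}{\theta(T)}\le|m|\limsup\frac{u(T)}{\theta(T)},\qquad\frac{(m*\theta)(T)}{\theta(T)}\to|m| .
\]
\end{lemma}
\begin{proof}
Let $m_\theta=-\mathrm d\theta$, so that $\Lambda=k(1)m_\theta$ on $(1,\infty)$. By the definition of subexponentiality, $(m_\theta*\theta)(T)/\theta(T)\to1$. Fix $R\ge1$. By (F1), the range $r\le R$ contributes $1-\theta(R)$ to this limit. Hence
\[
\limsup_{T\to\infty}\frac1{\theta(T)}\int_{(R,T]}\theta(T-r)\,m(\mathrm dr)\le k(1)\theta(R).
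\]
On the range $r\le R$ of the convolutions in the statement, apply (F1). Then let $R\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR02} J.~A.~D. Appleby and D.~W. Reynolds, \emph{On the non-exponential convergence of asymptotically stable solutions of linear scalar Volterra integro-differential equations}, J. Integral Equations Appl. 14 (2002), 109--118.
\bibitem{AR04} J.~A.~D. Appleby and D.~W. Reynolds, \emph{On necessary and sufficient conditions for exponential stability in linear Volterra integro-differential equations}, J. Integral Equations Appl. 16 (2004), no.~3.
\bibitem{Bo} G.~J.-M. Bomisso, \emph{Two-sided decay transfer and saturation in abstract second-order systems with completely monotone memory}, arXiv:2612.06522 (2026).
\bibitem{CH} R.~W. Carr and K.~B. Hannsgen, \emph{A nonhomogeneous integrodifferential equation in Hilbert space}, SIAM J. Math. Anal. 10 (1979), 961--984.
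\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger, \emph{Functions of probability measures}, J. Analyse Math. 26 (1973), 255--302.
\bibitem{EKM} P.~Embrechts, C.~Kl\"uppelberg and T.~Mikosch, \emph{Modelling Extremal Events for Insurance and Finance}, Springer, 1997.
\bibitem{Ka} B.~Kaltenbacher, \emph{On the Jordan--Moore--Gibson--Thompson equation of nonlinear acoustics}, arXiv:2604.06340 (2026).
\bibitem{KLM} B.~Kaltenbacher, I.~Lasiecka and R.~Marchand, \emph{Wellposedness and exponential decay rates for the Moore--Gibson--Thompson equation arising in high intensity ultrasound}, Control Cybernet. 40 (2011), 971--988.
\bibitem{KN} B.~Kaltenbacher and V.~Nikoli\'c, \emph{Time-fractional Moore--Gibson--Thompson equations}, Math. Models Methods Appl. Sci. 32 (2022), 965--1013.
\bibitem{LW} I.~Lasiecka and X.~Wang, \emph{Moore--Gibson--Thompson equation with memory, part II: General decay of energy}, J. Differential Equations 259 (2015), 7610--7635.
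\bibitem{MMT} R.~Marchand, T.~McDevitt and R.~Triggiani, \emph{An abstract semigroup approach to the third-order Moore--Gibson--Thompson partial differential equation arising in high-intensity ultrasound: structural decomposition, spectral analysis, exponential stability}, Math. Methods Appl. Sci. 35 (2012), 1896--1929.
\bibitem{Me} M.~Meliani, \emph{A unified analysis framework for generalized fractional Moore--Gibson--Thompson equations: Well-posedness and singular limits}, Fract. Calc. Appl. Anal. 26 (2023), 2540--2579.
\bibitem{MS} M.~Meliani and B.~Said-Houari, \emph{Energy decay of some multi-term nonlocal-in-time Moore--Gibson--Thompson equations}, J. Math. Anal. Appl. 542 (2025). Numbering refers to arXiv:2309.07750.
\bibitem{NS} J.~A. Nohel and D.~F. Shea, \emph{Frequency domain methods for Volterra equations}, Adv. Math. 22 (1976), 278--304.
\bibitem{PSM} M.~Pellicer and J.~Sol\`a-Morales, \emph{Optimal scalar products in the Moore--Gibson--Thompson equation}, Evol. Equ. Control Theory 8 (2019), 203--220.
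\bibitem{Pr} J.~Pr\"uss, \emph{On the spectrum of $C_0$-semigroups}, Trans. Amer. Math. Soc. 284 (1984), 847--857.
\bibitem{Wi} D.~V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.
\end{thebibliography}

\end{document}
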